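\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cont}{\mathfrak c}
\renewcommand{\mid}{\::\:}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Minimal locally solid convergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We characterize the minimal Hausdorff locally solid convergences on
  an Archimedean vector lattice $X$ and show that they extend to the
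  universal completion. For each of them, order intervals are complete
  iff $X$ is order complete; yet all of them are complete only when
  $X=\mathbb R^A$. Every order complete vector lattice has a minimal
  convergence with compact order intervals, and we classify these by
  Boolean retractions. A non-discrete vector lattice has at least
  $2^{2^{\cont}}$ minimal convergences, none of which is topological.
  This answers several questions of Bilokopytov, Conradie, Troitsky,
  and van der Walt.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Minimal Hausdorff locally solid topologies are well understood. An
Archimedean vector lattice $X$ has at most one. When it exists, it
extends to the universal completion $X^u$, and it is complete exactly
when $X=X^u$; see \cite{AB,Conradie,Taylor}. The model case is
convergence in measure on $L_0[0,1]$.

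Bilokopytov, Conradie, Troitsky, and van der Walt~\cite{BCTW} began the
corresponding study for locally solid convergence structures. Here
minimal objects always exist; we call them \term{minimal
convergences}. Their main results on this subject are necessary
conditions: a minimal convergence is unbounded, Choquet, order
continuous, and idempotent, and if it is complete then $X$ is
universally complete \cite[Proposition~10.9, Theorem~10.13, and
Corollary~10.20]{BCTW}.\footnote{Numbers refer to the April 2024 version
of~\cite{BCTW}.} They asked whether minimal convergences extend
to~$X^u$, whether they are complete when $X=X^u$, and whether a minimal
topology is a minimal convergence \cite[Questions~10.21
and~10.24]{BCTW}. Bilokopytov \cite[Theorem~3.4]{Bil} then settled
another of their questions, proving that the Choquet modification of
uo-convergence is minimal iff $X$ is discrete. He also showed that only
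discrete vector lattices have a weakest Hausdorff locally solid
convergence; thus all others have at least two minimal ones.

We replace the necessary conditions by characterizations, and determine
how much of the topological theory survives.

\begin{theorem}\label{main}
  Let $X$ be a non-zero Archimedean vector lattice.
  \begin{enumerate}
  \item\label{main-ext} The minimal convergences on $X$ are exactly the
    restrictions of the minimal convergences on~$X^u$. The latter are
    in bijection with the minimal convergences on the Boolean algebra
    of bands of~$X$.
  \item\label{main-int} $X$ is order complete iff its order intervals
    are complete in some minimal convergence, iff they are complete in
    every minimal convergence, iff they are compact in some minimal
    convergence.
  \item\label{main-compl} Every minimal convergence on $X$ is complete
    iff $X$ is lattice isomorphic to $\mathbb R^A$ for some set~$A$.
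  \item\label{main-num} If $X$ is not discrete then it has at least
    $2^{2^{\cont}}$ minimal convergences, and none of them is
    topological. The bound is attained.
  \end{enumerate}
\end{theorem}

The paper is organized as follows. Section~\ref{sec:prelim} fixes
notation. Section~\ref{sec:crit} contains an intrinsic criterion for
minimality, from which part~\eqref{main-ext} is derived. In
Section~\ref{sec:int} we prove part~\eqref{main-int} and classify the
minimal convergences with compact order intervals, using Bogolyubov's
lemma from additive combinatorics. Part~\eqref{main-compl} is proved in
Section~\ref{sec:compl}, and part~\eqref{main-num} in
Sections~\ref{sec:top} and~\ref{sec:num}. Section~\ref{sec:top} also
answers \cite[Question~10.22]{BCTW} in the negative. One problem
remains: we do not know whether a non-discrete vector lattice can be
complete in \emph{some} minimal convergence. Theorem~\ref{incompl} gives
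a partial answer.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $X$ is a non-zero Archimedean vector lattice. Undefined
terms may be found in \cite{AB,BCTW}. Subnets are understood in the
sense of Kelley.

\subsection*{Null nets}
For nets in $X_+$, we write $(x_\beta)\preccurlyeq(y_\gamma)$ if for
every $\gamma_0$ there is $\beta_0$ such that each $x_\beta$ with
$\beta\ge\beta_0$ lies below some $y_\gamma$ with $\gamma\ge\gamma_0$.
The sum of $(y_\gamma)$ and $(z_\delta)$ is the net
$(y_\gamma+z_\delta)$ on the product of the index sets. By
\cite[Theorems~3.1 and~3.5]{BCTW}, a Hausdorff locally solid
convergence on $X$ amounts to a non-empty family of nets in~$X_+$, its
\term{null nets}, with the following properties:
\begin{itemize}
\item[(N1)] if $(x_\beta)\preccurlyeq(y_\gamma)$ and $(y_\gamma)$ is
  null then $(x_\beta)$ is null;
\item[(N2)] the sum of two null nets is null;
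\item[(N3)] no non-zero constant net is null;
\item[(N4)] $(\frac1n x)$ is null for every $x\in X_+$.
\end{itemize}
Here $x_\alpha\to x$ means that $\bigl(\abs{x_\alpha-x}\bigr)$ is null.
From now on, a \term{convergence} on $X$ is a structure of this kind.
We write $\eta\le\zeta$, and call $\eta$ weaker than~$\zeta$, if every
$\zeta$-null net is $\eta$-null. A net $(x_\alpha)$ is Cauchy if
$x_\alpha-x_\beta\to0$. A set is complete (respectively, compact) if
every Cauchy (respectively, universal) net in it has a limit in it.
Compact sets are complete.

A \term{convergence on a Boolean algebra} $B$ is a non-empty family of
nets in $B$ satisfying (N1)--(N3), with $+$ read as~$\vee$. We write
$b_\alpha\to b$ if the symmetric differences $b_\alpha\sd b$ form a
null net. The Boolean operations are then continuous. In both settings,
Zorn's lemma shows that below every convergence there is a minimal one.

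The following lemma is a form of Bilokopytov's reduction of linear
convergences to additive ones \cite[Section~3.1]{Bil}.

\begin{lemma}\label{lin}
  Let $\mathcal N$ be a non-empty family of nets in~$X_+$, closed under
  sums. Suppose that no non-zero constant net is $\preccurlyeq$ a
  member of~$\mathcal N$. Then all members of $\mathcal N$ are null in
  some minimal convergence on~$X$.
\end{lemma}

\begin{proof}
  Call a net null if it is $\preccurlyeq(z_\gamma+\frac1n h)_{\gamma,n}$
  for some $(z_\gamma)\in\mathcal N$ and $h\in X_+$. Only (N3) needs
  checking. If the constant net $a$ is null then, for each fixed~$n$,
  the constant net $(a-\frac1n h)^+$ is $\preccurlyeq(z_\gamma)$. Thus
  $a\le\frac1n h$ for all~$n$, and $a=0$. Now pass to a weaker minimal
  convergence.
\end{proof}

\subsection*{The universal completion}
We regard $X$ as an order dense sublattice of $X^u=C^\infty(K)$, where
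$K$ is an extremally disconnected compact Hausdorff space. If $X$ is
order complete then it is an ideal of~$X^u$. From now on, $B$ is the
complete Boolean algebra of clopen subsets of~$K$; it is isomorphic to
the algebra of bands of~$X$. We write $E$ for the complement of the
closure of the set of isolated points of~$K$. It is clopen, and it is
empty iff $X$ is discrete.

For $0\le f\in X^u$ and $\varepsilon>0$, let $[f>\varepsilon]\in B$ be
the closure of $\{t\mid f(t)>\varepsilon\}$. Then
\begin{equation}\label{level}
  \varepsilon\one_{[f>\varepsilon]}\le f,\qquad
  [f+g>2\varepsilon]\subseteq[f>\varepsilon]\cup[g>\varepsilon],\qquad
  [f>n]\downarrow\varnothing\text{ in }B.
\end{equation}

We will use Ceder's theorem~\cite{Ceder}: if $L$ is a compact Hausdorff
space without isolated points, and every non-empty open subset of $L$
has at least $\kappa$ points, then $L$ has $\kappa$ pairwise disjoint
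dense subsets.

\section{Characterizations of minimality}
\label{sec:crit}

Let $P$ be either $X_+$ or~$B$. In $X_+$, put $a\ominus y=(a-y)^+$. In
$B$, let $+$ and $\ominus$ denote union and difference. In either case,
$a\le y+z$ iff $a\ominus y\le z$. Given a convergence, we say that a
net $(y_\alpha)_{\alpha\in A}$ in $P$ \term{covers} $a\in P$ if, for
some $k\in\mathbb N$, the net
\begin{displaymath}
  a\ominus(y_{\alpha_1}+\dots+y_{\alpha_k}),\qquad
  (\alpha_1,\dots,\alpha_k)\in A^k,
\end{displaymath}
has a null subnet. The next criterion is analogous to that of Fri\v c
and Zanolin~\cite{FZ} for coarse sequential convergences on groups.

\begin{proposition}\label{crit}
  A convergence $\eta$ on $X$ or on $B$ is minimal iff every net in $P$
  that covers no non-zero element is null.
\end{proposition}

\begin{proof}
  Suppose that $\eta$ is minimal and $(y_\alpha)$ covers no non-zero
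  element. Call a net $\eta'$-null if it is
  $\preccurlyeq(y_{\alpha_1}+\dots+y_{\alpha_k}+z_\gamma)$ for some $k$
  and some $\eta$-null net $(z_\gamma)$. This family satisfies (N1) and
  (N2), and it contains $(y_\alpha)$ and all $\eta$-null nets. Suppose
  that it contains the constant net~$a$. For every pair
  $(\alpha_0,\gamma_0)$, choose $\alpha_1,\dots,\alpha_k\ge\alpha_0$
  and $\gamma\ge\gamma_0$ with
  $a\ominus(y_{\alpha_1}+\dots+y_{\alpha_k})\le z_\gamma$. These
  choices define an $\eta$-null subnet, so $(y_\alpha)$ covers~$a$, and
  $a=0$. Thus $\eta'$ is a convergence weaker than~$\eta$. It follows
  that $\eta'=\eta$, and $(y_\alpha)$ is $\eta$-null.

  Conversely, assume the condition, let $\eta'\le\eta$, and let
  $(y_\alpha)$ be $\eta'$-null. Suppose that it covers $a$ with respect
  to~$\eta$. Along a suitable subnet, the right hand side of
  \begin{equation}\label{cover}
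    a\le y_{\alpha_1}+\dots+y_{\alpha_k}
    +\bigl(a\ominus(y_{\alpha_1}+\dots+y_{\alpha_k})\bigr)
  \end{equation}
  is $\eta'$-null, whence $a=0$. Therefore, $(y_\alpha)$ is
  $\eta$-null.
\end{proof}

For vector lattices, the following consequences are contained
in~\cite{BCTW}. We need them for $B$ as well.

\begin{corollary}\label{basic}
  Let $(y_\alpha)$ be a net in~$P$. In a minimal convergence, each of
  the following implies that $(y_\alpha)$ is null:
  \begin{enumerate}
  \item\label{basic-idem} there is a net $d_\gamma\downarrow0$ such that
    $(y_\alpha\ominus d_\gamma)_\alpha$ is null for every~$\gamma$;
  \item\label{basic-oc} $y_\alpha\downarrow0$;
  \item\label{basic-Ch} every subnet of $(y_\alpha)$ has a null subnet.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Suppose that $(y_\alpha)$ covers~$a$. In case~\eqref{basic-idem},
  substituting $y_\alpha\le d_\gamma+(y_\alpha\ominus d_\gamma)$
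  in~\eqref{cover} shows that the constant net
  $a\ominus(d_\gamma+\dots+d_\gamma)$, with $k$ summands, is null.
  Hence it is zero for every~$\gamma$, and $a=0$. Case~\eqref{basic-oc}
  is a special case of~\eqref{basic-idem}. In case~\eqref{basic-Ch},
  passing to a further subnet $k$ times makes every summand on the
  right of~\eqref{cover} null, so again $a=0$.
\end{proof}

Let $\theta$ be a minimal convergence on~$B$. Call a net $(f_\alpha)$
in $X^u_+$ \term{$\hat\theta$-null} if the net $[f_\alpha>\varepsilon]$
is $\theta$-null for every $\varepsilon>0$. By~\eqref{level} and
Corollary~\ref{basic}\eqref{basic-oc}, this defines a convergence
$\hat\theta$ on~$X^u$. Note that $(\one_{b_\alpha})$ is
$\hat\theta$-null iff $(b_\alpha)$ is $\theta$-null; hence $\hat\theta$
determines~$\theta$.

\begin{theorem}\label{repr}
  For a convergence $\eta$ on~$X$, the following are equivalent:
  \begin{enumerate}
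  \item\label{repr-min} $\eta$ is minimal;
  \item\label{repr-ext} $\eta$ is the restriction of a minimal
    convergence on~$X^u$;
  \item\label{repr-B} $\eta=\hat\theta_{|X}$ for a minimal convergence
    $\theta$ on~$B$.
  \end{enumerate}
  If $X$ is order complete then the extension and $\theta$ are unique.
\end{theorem}

\begin{proof}
  \eqref{repr-min}$\Rightarrow$\eqref{repr-ext} Apply Lemma~\ref{lin}
  in $X^u$ to the $\eta$-null nets of~$X_+$. Its hypothesis holds
  because every $0<f\in X^u$ dominates some $0<a\in X$. We obtain a
  minimal convergence $\zeta$ on $X^u$ with $\zeta_{|X}\le\eta$, and
  the minimality of $\eta$ gives equality.

  \eqref{repr-ext}$\Rightarrow$\eqref{repr-min} A net in $X_+$ that is
  not null covers some $0<f\in X^u$. It then covers, in~$X$, any
  $a\in X$ with $0<a\le f$. Apply Proposition~\ref{crit}.

  \eqref{repr-ext}$\Leftrightarrow$\eqref{repr-B} We show that the
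  minimal convergences on $X^u$ are exactly those of the
  form~$\hat\theta$. A convergence $\zeta$ on $X^u$ induces a
  convergence $\zeta_B$ on $B$ via $b\mapsto\one_b$. By the first
  inequality in~\eqref{level}, if $\theta$ is minimal and
  $\theta\le\zeta_B$ then $\hat\theta\le\zeta$. Such a $\theta$ always
  exists, so a minimal $\zeta$ equals some~$\hat\theta$. Conversely,
  let $\theta$ be minimal and $\zeta\le\hat\theta$. Then
  $\zeta_B\le\theta$, hence $\zeta_B=\theta$, and therefore
  $\hat\theta\le\zeta$.

  Finally, let $X$ be order complete, and let $\zeta$ be a minimal
  convergence on~$X^u$. The nets $(f_\alpha)$ in $X^u_+$ such that
  $(f_\alpha\wedge u)$ is $\zeta$-null for every $u\in X_+$ form a
  convergence weaker than~$\zeta$, hence equal to~$\zeta$. Since
  $f_\alpha\wedge u\in X$, this shows that $\zeta_{|X}$
  determines~$\zeta$.
\end{proof}

This proves Theorem~\ref{main}\eqref{main-ext}. The extension is not
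unique in general; see Example~\ref{sharp}.

\section{Order intervals}
\label{sec:int}

\begin{theorem}\label{int-compl}
  Let $\eta$ be a minimal convergence on~$X$. The order intervals of
  $X$ are $\eta$-complete iff $X$ is order complete.
\end{theorem}

\begin{proof}
  An order bounded increasing net is order Cauchy, hence $\eta$-Cauchy
  by Corollary~\ref{basic}\eqref{basic-oc}. If it converges then the
  limit is its supremum \cite[Proposition~3.8]{BCTW}. This proves the
  forward implication.

  Suppose that $X$ is order complete, and let $(x_\alpha)$ be a Cauchy
  net in $[-u,u]$. Consider its almost eventual lower bounds in the
  sense of~\cite{Bil}:
  \begin{displaymath}
    L=\bigl\{z\in X\mid(z-x_\alpha)^+\to0\bigr\}.
  \end{displaymath}
  Clearly, $-u\in L$. If $z\in L$ then $(z-u)^+\le(z-x_\alpha)^+$, so
  that $z\le u$. Put $x=\sup L$. Suppose that
  $\bigl(\abs{x_\alpha-x}\bigr)$ covers $a\in X_+$, with $k$ summands.
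  We have
  \begin{displaymath}
    \bigl(a-k\abs{x_\alpha-x}\bigr)^+\le
    \Bigl(a-\sum_{i=1}^k\abs{x_{\alpha_i}-x}\Bigr)^+
    +\sum_{i=1}^k\abs{x_{\alpha_i}-x_\alpha}.
  \end{displaymath}
  The right hand side is null when $(\alpha_1,\dots,\alpha_k)$ runs
  along a suitable subnet and $\alpha$ runs independently. Hence
  $\bigl(\frac ak-\abs{x_\alpha-x}\bigr)^+\to0$. For $z\in L$,
  \begin{displaymath}
    \abs{x_\alpha-x}=x_\alpha-x+2(x-x_\alpha)^+
    \le x_\alpha-x+2(x-z)+2(z-x_\alpha)^+,
  \end{displaymath}
  and therefore
  \begin{displaymath}
    \bigl(\tfrac ak+x-2(x-z)-x_\alpha\bigr)^+\le
    \bigl(\tfrac ak-\abs{x_\alpha-x}\bigr)^++2(z-x_\alpha)^+\to0.
  \end{displaymath}
  Thus $\frac ak+x-2(x-z)$ belongs to~$L$, which gives
  $\frac ak\le2(x-z)$. Taking the infimum over $z\in L$, we get $a=0$.
  By Proposition~\ref{crit}, $x_\alpha\to x$.
\end{proof}

\subsection*{Compact order intervals}
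Compactness of order intervals forces $X$ to be discrete, both for
Hausdorff locally solid topologies~\cite{Lipecki} and for order
convergence~\cite{ABT}. For general convergences it forces order
completeness \cite[Proposition~3.12]{BCTW}. We will see that it forces
nothing more.

\begin{lemma}\label{comp-B}
  Let $X$ be order complete and let $\theta$ be a minimal convergence
  on~$B$. The order intervals of $X$ are $\hat\theta$-compact iff $B$
  is $\theta$-compact.
\end{lemma}

\begin{proof}
  Suppose that $B$ is compact, and let $(x_\alpha)$ be a universal net
  in $[0,u]$. For $\varepsilon>0$ and $n\in\mathbb N$, we have
  \begin{displaymath}
    \bigl[\abs{x_\alpha-x_\beta}>\varepsilon\bigr]\setminus[u>n]
    \subseteq\bigcup_{1\le j\le n/\varepsilon}
    \bigl([x_\alpha>j\varepsilon]\sd[x_\beta>j\varepsilon]\bigr).
  \end{displaymath}
  Each net $[x_\alpha>j\varepsilon]$ is universal, hence convergent, so
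  the right hand side is null. By
  Corollary~\ref{basic}\eqref{basic-idem}, $(x_\alpha)$ is Cauchy. It
  converges by Theorem~\ref{int-compl}.

  Conversely, suppose that order intervals are compact, and let
  $(b_\alpha)$ be a universal net in~$B$. The sets $c\in B$ with
  $\one_c\in X$ increase to~$K$ in~$B$. For each of them
  $(\one_{b_\alpha\cap c})$ converges, so $(b_\alpha\sd b_\beta)\cap c$
  is null. By Corollary~\ref{basic}\eqref{basic-idem},
  $(\one_{b_\alpha})$ is Cauchy in~$X^u$. By Theorem~\ref{int-compl},
  it has a limit~$f$. Since $f\wedge(\one-f)=0$, we have $f=\one_b$ for
  some $b\in B$, and $b_\alpha\to b$.
\end{proof}

We give the power set $\mathcal P(K)=\{0,1\}^K$ the compact topology of
pointwise convergence; $B$ is dense in it. A \term{retraction} is a
Boolean homomorphism $r\colon\mathcal P(K)\to B$ that fixes every
element of~$B$. Since $B$ is complete, a homomorphism into $B$ extends
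from a subalgebra to any larger Boolean algebra, by Sikorski's theorem
\cite[\S33]{Sikorski}. In particular, retractions exist. Given a
retraction~$r$, call a net in $B$ \term{$\theta_r$-null} if
$r(S)=\varnothing$ for each of its pointwise cluster points~$S$.

\begin{theorem}\label{class}
  The map $r\mapsto\theta_r$ is a bijection from the set of retractions
  onto the set of minimal convergences in which $B$ is compact.
  Consequently, if $X$ is order complete then retractions are in
  bijection with the minimal convergences on $X$ that have compact
  order intervals.
\end{theorem}

The proof uses Bogolyubov's lemma: if $D\subseteq\mathbb F_2^n$ has
density $\delta>0$ then $D+D+D+D$ contains a subspace of codimension at
most $\delta^{-2}$; cf.~\cite[Section~4.6]{TV}. (To see this, let
$f=\one_D$, and let $\Gamma$ be the set of characters with
$\abs{\hat f(\gamma)}\ge\delta^{3/2}$. Parseval's identity gives
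$\abs{\Gamma}\le\delta^{-2}$, and on the annihilator of $\Gamma$ we
have $f*f*f*f\ge\delta^4-\delta^3(\delta-\delta^2)>0$.) The transfer of
this lemma to infinite groups goes back to F{\o}lner~\cite{Folner}. We
need the following version.

\begin{lemma}\label{Bog}
  For every finite partition $\pi$ of the set $B$ there is a finite set
  $F_\pi\subseteq K$ such that each $b\in B$ disjoint from $F_\pi$
  satisfies $b\subseteq(p\sd p')\cup(q\sd q')$ for some $p,p',q,q'$ in
  a single class of~$\pi$.
\end{lemma}

\begin{proof}
  Let $\pi$ have $m$ classes. A finite subalgebra $C$ of~$B$, with the
  operation~$\sd$, is a space $\mathbb F_2^n$ whose coordinates are the
  atoms of~$C$. Some class has density at least $1/m$ in~$C$, so its
  fourfold sum contains a subspace $V$ of codimension at most~$m^2$.
  There is a set of $\dim V$ coordinates onto which $V$ projects
  surjectively. Hence some $v_C\in V$ contains all but at most $m^2$
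  atoms of~$C$. We have $v_C=p\sd p'\sd q\sd q'$ with all four sets in
  one class, so $v_C\subseteq(p\sd p')\cup(q\sd q')$.

  Choose $t_C\in K^{m^2}$ having an entry in every atom of $C$ not
  contained in~$v_C$. The finite subalgebras are directed by inclusion.
  Let $F_\pi$ be the set of entries of a cluster point of the net
  $(t_C)$. If $b\in B$ misses~$F_\pi$, there is $C$ such that $b\in C$
  and no entry of $t_C$ lies in~$b$. Then $b\subseteq v_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
  Let $r$ be a retraction. If $(c_\beta)\preccurlyeq(b_\alpha)$ then,
  by the compactness of $\mathcal P(K)$, every cluster point of
  $(c_\beta)$ is contained in a cluster point of $(b_\alpha)$.
  Likewise, a cluster point of $(b_\alpha\cup c_\beta)$ is a union of
  cluster points of the two nets. This gives (N1) and (N2), and (N3)
  follows from $r(b)=b$. Since $r\bigl(S\sd r(S)\bigr)=\varnothing$,
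  \begin{equation}\label{ptw}
    b_\alpha\to S\text{ pointwise}\quad\Longrightarrow\quad
    b_\alpha\to r(S)\text{ in }\theta_r.
  \end{equation}
  Thus $B$ is $\theta_r$-compact, and $\theta_r$ determines~$r$. A net
  that is not null has a cluster point $S$ with $r(S)\ne\varnothing$,
  and by~\eqref{ptw} it covers~$r(S)$ with $k=1$. So $\theta_r$ is
  minimal.

  Now let $\theta$ be a minimal convergence in which $B$ is compact. We
  claim that every pointwise null net $(b_\alpha)$ is $\theta$-null.
  Direct the finite partitions of $B$ by refinement. For each pair
  $(\alpha_0,\pi)$, choose $\alpha\ge\alpha_0$ such that $b_\alpha$
  misses~$F_\pi$, and choose $p,p',q,q'$ for $b_\alpha$ as in
  Lemma~\ref{Bog}. Pass to a universal subnet of the net of tuples
  $(\alpha,p,p',q,q')$. For any $D\subseteq B$, the partition $\pi$
  eventually refines $\{D,B\setminus D\}$. Hence the universal nets
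  $p,p',q,q'$ have the same tail filter and, therefore, the same
  $\theta$-limit. It follows that $(p\sd p')\cup(q\sd q')$ is null, so
  $(b_\alpha)$ has a null subnet. The same argument applies to every
  subnet of $(b_\alpha)$, and Corollary~\ref{basic}\eqref{basic-Ch}
  yields the claim.

  If $b_\alpha\to S$ and $c_\beta\to S$ pointwise then
  $(b_\alpha\sd c_\beta)$ is $\theta$-null by the claim. Together with
  compactness, this shows that all nets converging pointwise to $S$
  have a common $\theta$-limit; call it~$r(S)$. The Boolean operations
  are continuous both pointwise and in~$\theta$, so $r$ is a
  retraction. Every subnet of a $\theta_r$-null net has a pointwise
  convergent subnet, which is then $\theta$-null. By
  Corollary~\ref{basic}\eqref{basic-Ch}, $\theta\le\theta_r$. Since
  $\theta_r$ is minimal, $\theta=\theta_r$.

  The last assertion follows from Theorem~\ref{repr} and
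  Lemma~\ref{comp-B}.
\end{proof}

Theorems~\ref{int-compl} and~\ref{class} prove
Theorem~\ref{main}\eqref{main-int}. Not every minimal convergence comes
from a retraction.

\begin{proposition}
  An order complete vector lattice that is not discrete has a minimal
  convergence in which some order interval is not compact.
\end{proposition}

\begin{proof}
  Let $\mathcal M$ consist of the non-atomic Radon probability measures
  on $K$ and the point masses at isolated points. A non-empty clopen
  subset of $E$ maps continuously onto the Cantor set, so it carries a
  measure from~$\mathcal M$. Hence the nets with $\mu(b_\alpha)\to0$
  for all $\mu\in\mathcal M$ form a convergence on~$B$. Let $\theta$ be
  a weaker minimal convergence. Given finite sets $F\subseteq E$ and
  $M\subseteq\mathcal M$, and $n\in\mathbb N$, choose a clopen set $c$
  with $F\subseteq c\subseteq E$ and $\mu(c)<\frac1n$ for all
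  $\mu\in M$. The resulting net is $\theta$-null and converges
  pointwise to $E\ne\varnothing$. By~\eqref{ptw}, $\theta$ is not of the
  form~$\theta_r$. Apply Theorem~\ref{class} and Lemma~\ref{comp-B}.
\end{proof}

\section{Completeness}
\label{sec:compl}

A minimal convergence on $X^u$ has complete order intervals.
Nevertheless, a Cauchy net may escape to infinity.

\begin{lemma}\label{escape}
  Suppose that $E\ne\varnothing$. Let $r$ be a retraction and
  $(y_t)_{t\in E}$ a family in $X^u_+$ such that
  $r\bigl(\{t\in E\mid y_t(t)\le n\}\bigr)=\varnothing$ for every
  $n\in\mathbb N$. Then $X^u$ is not $\hat\theta_r$-complete.
\end{lemma}

\begin{proof}
  For each finite $F\subseteq E$, choose pairwise disjoint clopen sets
  $U_t\subseteq E$ with $t\in U_t$ for $t\in F$, and put
  $x_F=\sum_{t\in F}y_t\one_{U_t}$. All these functions vanish off~$E$.
  If $t\in F\cap F'$ then $x_F=x_{F'}$ near~$t$. Therefore, for every
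  $\varepsilon>0$, the net $\bigl[\abs{x_F-x_{F'}}>\varepsilon\bigr]$
  is pointwise null. Hence $(x_F)$ is Cauchy.

  Suppose that $x_F\to x$. Choose $n$ and a non-empty clopen
  $a\subseteq E$ such that $\abs{x}\le n$ on~$a$. If $t\in a$ and
  $y_t(t)>n+1$ then $t\in\bigl[\abs{x_F-x}>1\bigr]$ whenever $t\in F$.
  So a pointwise cluster point $S$ of the net
  $\bigl[\abs{x_F-x}>1\bigr]$ contains
  $a\setminus\{t\in E\mid y_t(t)\le n+1\}$. Then $r(S)\supseteq a$,
  although this net is $\theta_r$-null; a contradiction.
\end{proof}

We call a set \term{non-measurable} if it carries no countably complete
free ultrafilter. This holds, for instance, for all sets of cardinality
at most~$\cont$.

\begin{theorem}\label{incompl}
  Let $X$ be universally complete and not discrete.
  \begin{enumerate}
  \item\label{incompl-ex} Some minimal convergence on $X$ has compact
    order intervals and is not complete.
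  \item\label{incompl-all} If every disjoint subset of $X$ is
    non-measurable then no minimal convergence on $X$ with compact
    order intervals is complete.
  \end{enumerate}
\end{theorem}

\begin{proof}
  \eqref{incompl-ex} By Ceder's theorem, $E$ can be partitioned into
  dense subsets $D_1,D_2,\dots$. The ideal $\mathcal I$ of
  $\mathcal P(K)$ that they generate contains no non-empty clopen set,
  because $D_1\cup\dots\cup D_n$ lies in $E$ and misses~$D_{n+1}$. Thus
  $B$ embeds into $\mathcal P(K)/\mathcal I$. Sikorski's theorem now
  gives a retraction $r$ that vanishes on~$\mathcal I$. Apply
  Lemma~\ref{escape} with $y_t=n\one$ for $t\in D_n$.

  \eqref{incompl-all} By Theorem~\ref{class} and Lemma~\ref{escape}, it
  is enough to find, for each $t\in E$, a function $y_t\in X_+$ with
  $y_t(t)=\infty$. This is the classical fact that such a point is not
  a P-point; we recall the argument. Let $(a_i)_{i\in I}$ be a maximal
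  disjoint family of non-empty clopen sets not containing~$t$. Its
  union is dense because $t$ is not isolated. The sets $J\subseteq I$
  for which $t$ is in the closure of $\bigcup_{i\in J}a_i$ form a free
  ultrafilter. It is not countably complete, so $I$ splits into sets
  $J_1,J_2,\dots$ that do not belong to it. The element of
  $C^\infty(K)$ equal to $n$ on $a_i$ for $i\in J_n$ is infinite
  at~$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\eqref{main-compl}]
  The only minimal convergence on $\mathbb R^A$ is pointwise
  convergence \cite[Proposition~10.4]{BCTW}, which is complete.
  Conversely, suppose that every minimal convergence on $X$ is
  complete. Then $X$ is universally complete by
  \cite[Corollary~10.20]{BCTW}, and discrete by
  Theorem~\ref{incompl}\eqref{incompl-ex}. Hence it is isomorphic
  to~$\mathbb R^A$, where $A$ is the set of isolated points of~$K$.
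\end{proof}

\begin{question}
  Can a non-discrete vector lattice, $L_0[0,1]$ for example, be
  complete in some minimal convergence?
\end{question}

\section{Comparison with topologies}
\label{sec:top}

A Riesz pseudonorm $\rho$ on $X$ is $\eta$-continuous if
$\rho(x_\alpha)\to0$ for every $\eta$-null net. Every locally solid
topology is generated by Riesz pseudonorms; see~\cite{AB}.

\begin{theorem}\label{nontop}
  Let $\eta$ be a minimal convergence on $X$ and $\rho$ an
  $\eta$-continuous Riesz pseudonorm. Then $\rho(e)=0$ for every
  $e\in X_+$ that dominates no atom. In particular, if $X$ has a
  topological minimal convergence then $X$ is discrete.
\end{theorem}

\begin{proof}
  Suppose that $\rho(e)>0$. Write $\eta=\hat\theta_{|X}$ as in
  Theorem~\ref{repr}. We will build a compact metric on an atomless
  Boolean algebra and derive a contradiction.

  \emph{Step 1: a submeasure.} For $b\in B$, put
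  \begin{displaymath}
    \nu(b)=\sup\bigl\{\rho(x)\mid x\in X,\ 0\le x\le e\one_b\bigr\}.
  \end{displaymath}
  This function is finite and monotone. If $(b_\alpha)$ is
  $\theta$-null and $0\le x_\alpha\le e\one_{b_\alpha}$ in $X$ then
  $(x_\alpha)$ is $\eta$-null; it follows that $\nu(b_\alpha)\to0$. In
  particular, $b_\alpha\downarrow\varnothing$ implies
  $\nu(b_\alpha)\to0$. To see that $\nu$ is subadditive, let
  $b\cap c=\varnothing$ and let $x\in X$ satisfy
  $0\le x\le e\one_{b\cup c}$. As $x_1$ and $x_2$ increase through
  $X\cap[0,x\one_b]$ and $X\cap[0,x\one_c]$, we have
  $x-x_1-x_2\downarrow0$. Hence $\rho(x-x_1-x_2)\to0$, and
  $\rho(x)\le\nu(b)+\nu(c)$.

  It follows that there is a largest element of $B$ on which $\nu$
  vanishes. Its complement $a_0$ is a non-empty subset of~$E$. The
  algebra $B_0=\{b\in B\mid b\subseteq a_0\}$ is complete and atomless,
  and $\nu(b\sd c)$ is a metric on it in which the Boolean operations
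  are continuous. Proposition~\ref{crit} gives the following: if
  $(c_n)$ is a sequence in $B_0$ with $\nu(c_n)\not\to0$, there are
  $k\in\mathbb N$ and a non-empty $a\in B_0$ such that
  \begin{equation}\label{nu-cover}
    \inf_{n_1,\dots,n_k\ge N}
    \nu\bigl(a\setminus(c_{n_1}\cup\dots\cup c_{n_k})\bigr)=0
    \quad\text{for every }N.
  \end{equation}
  Indeed, $(c_n)$ is not $\theta$-null, and any set that it covers is
  contained in~$a_0$.

  \emph{Step 2: $B_0$ is compact.} Let $(b_n)$ be a sequence in~$B_0$,
  and let $\mathcal A$ be the metric closure of the subalgebra it
  generates. Then $\mathcal A$ is a separable subalgebra, closed under
  countable suprema and infima. Put $b_n^+=b_n$ and
  $b_n^-=a_0\setminus b_n$, and let $b_T^\pm=\bigcup_{n\in T}b_n^\pm$
  for finite $T\subseteq\mathbb N$. Using Ramsey's theorem and a
  diagonal argument, pass to a subsequence for which the limits
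  \begin{displaymath}
    L_k^\pm(a)=\lim_{\abs{T}=k,\ \min T\to\infty}
    \nu(a\setminus b_T^\pm)
  \end{displaymath}
  exist for all $k$ and all $a$ in a countable dense subset
  of~$\mathcal A$. Since $\nu(a\setminus b_T^\pm)$ is $1$-Lipschitz
  in~$a$, they exist for all $a\in\mathcal A$. They decrease with~$k$.
  Let $I^\pm$ be the set of all $a\in\mathcal A$ such that
  $L^\pm_k(a)=0$ for some~$k$.

  Any $a^+\in I^+$ and $a^-\in I^-$ are disjoint. Indeed, take $k$ with
  $L_k^+(a^+)=L_k^-(a^-)=0$, and let $R\subseteq\mathbb N$ have $2k-1$
  elements. Each point of $a_0$ lies in $k$ of the sets $b_n^+$ or in
  $k$ of the sets $b_n^-$ with $n\in R$. Therefore,
  \begin{displaymath}
    a^+\cap a^-\subseteq\bigcup_{T\subseteq R,\ \abs{T}=k}
    \bigl((a^+\setminus b_T^+)\cup(a^-\setminus b_T^-)\bigr).
  \end{displaymath}
  Letting $\min R\to\infty$, we get $\nu(a^+\cap a^-)=0$.

  Next, fix a sign, and suppose that $a\in B_0$ satisfies
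  $\nu(a\setminus b^\pm_{T_j})\le2^{-j}$ for some $k$-element sets
  $T_j$ with $\min T_j\to\infty$. We claim that $a$ is contained in a
  member of~$I^\pm$. Put $w_m=\inf_{j\ge m}b^\pm_{T_j}$ and
  $w=\sup_mw_m$; these belong to~$\mathcal A$. From
  $\nu(a\setminus w_m)\le2^{1-m}$ we get $a\subseteq w$. Also,
  $w\setminus b^\pm_{T_m}\subseteq w\setminus w_m\downarrow\varnothing$,
  so that $L_k^\pm(w)=0$.

  Let $s=\sup I^+$ in~$B_0$. Suppose that $\nu(b_n\sd s)\not\to0$, and
  take $a$ and $k$ as in~\eqref{nu-cover} for $c_n=b_n\sd s$. The set
  $c_n$ agrees with $b_n^+$ outside $s$ and with $b_n^-$ inside~$s$. We
  may enlarge the index sets in~\eqref{nu-cover} so that they have
  exactly $k$ elements. By the claim, $a\setminus s$ lies in a member
  of~$I^+$, and $a\cap s$ lies in a member of~$I^-$. The former member
  is contained in $s$ and the latter is disjoint from~$s$. Hence
  $a=\varnothing$, a contradiction. Thus $(b_n)$ converges to~$s$.

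  \emph{Step 3.} By Step~2, $(B_0,\sd)$ is a non-trivial compact
  abelian group, so it has a non-trivial continuous character~$\chi$.
  The values of $\chi$ are $\pm1$; hence there is $\varepsilon>0$ such
  that $\chi(c)=1$ whenever $\nu(c)<\varepsilon$. Every non-empty
  $b\in B_0$ contains a disjoint sequence of non-empty clopen sets, and
  $\nu$ tends to zero along it. So a maximal disjoint family of
  non-empty clopen $c\subseteq b$ with $\nu(c)<\varepsilon$ has
  supremum~$b$. Its finite unions converge to $b$ in the metric, which
  gives $\chi(b)=1$. Thus $\chi$ is trivial, a contradiction.
\end{proof}

Consequently, a minimal Hausdorff locally solid topology is a minimal
convergence iff $X$ is discrete. We now turn to
\cite[Question~10.22]{BCTW}, which asks whether such a topology agrees
with the Choquet modification $\mathrm c(\mathrm{uo})$ or the
topological modification $\mathrm t(\mathrm{uo})$ of uo-convergence, and
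whether $\mathrm t(\mathrm{uo})$ is a minimal locally solid topology
whenever it is Hausdorff. Recall that a Hausdorff locally solid
topology is minimal iff it is weaker than uo-convergence
\cite[Theorem~10.15]{BCTW}.

\begin{example}
  \emph{All three answers are negative.} Let $J_n\subseteq[0,1]$ be
  independent sets of measure~$\frac1n$, and put $f_n=\one_{J_n}$. Fix
  an ultrafilter $\mathcal U$ on $\mathbb N$ such that
  $\sum_{n\in N}\frac1n=\infty$ for all $N\in\mathcal U$. Then
  $f_n\to0$ in measure along~$\mathcal U$. By the Borel--Cantelli
  lemma, $\sup_{n\in N}f_n=\one$ for all $N\in\mathcal U$, so $(f_n)$
  has no uo-limit along~$\mathcal U$. Hence $\mathrm c(\mathrm{uo})$
  differs from convergence in measure on $L_0[0,1]$.

  Now let $A=\mathcal P(\mathbb N)\setminus\mathcal U$ and
  $X=L_0[0,1]\times\mathbb R^A$. The product $\tau$ of the topologies
  of convergence in measure and of pointwise convergence is the minimal
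  topology of~$X$. Define $y_n\in\mathbb R^A$ by $y_n(N)=n\one_N(n)$,
  and put $C=\{(f_n,y_n)\mid n\in\mathbb N\}$. Along $\mathcal U$, this
  sequence $\tau$-converges to $0\notin C$, but it has no uo-limit. Any
  other free ultrafilter contains some $N\in A$, and $y_n(N)\to\infty$
  along it. So the sequence uo-converges only along principal
  ultrafilters. Thus $C$ is uo-closed but not $\tau$-closed, and
  $\mathrm t(\mathrm{uo})$ is strictly stronger than~$\tau$. In
  particular, it is Hausdorff. It is not a locally solid topology, for
  otherwise it would be minimal.
\end{example}

\section{The number of minimal convergences}
\label{sec:num}

The following argument develops the idea of \cite[Example~10.3]{BCTW},
where two convergences give the same sequence different limits.

\begin{theorem}\label{number}
  A non-discrete vector lattice has at least $2^{2^{\cont}}$ minimal
  convergences. If it is also order complete, it has at least
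  $2^{2^{2^{\cont}}}$.
\end{theorem}

\begin{proof}
  Choose $e>0$ that dominates no atom. Represent the principal ideal
  $I_e$ as a norm dense sublattice of $C(L)$ with $e=\one$, where $L$
  is compact and Hausdorff. Approximating and truncating Urysohn
  functions, we see that for any two disjoint closed subsets of $L$
  some $f\in[0,e]$ equals $0$ on the first and $1$ on the second. In
  particular, $L$ has no isolated points. Hence every non-empty open
  subset of $L$ has at least $\kappa=\cont$ points. If $X$ is order
  complete then $L$ is extremally disconnected, every non-empty open
  set contains a copy of~$\beta\mathbb N$, and we take
  $\kappa=2^{\cont}$ instead. By Ceder's theorem, $L$ has pairwise
  disjoint dense subsets $D_s$ for $s<\kappa$. For $T\subseteq\kappa$,
  put $D_T=\bigcup_{s\in T}D_s$.

  For an ultrafilter $\mathcal U$ on~$\kappa$, let
  $\mathcal N_{\mathcal U}$ consist of the positive nets in $I_e$ that
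  tend to zero pointwise on $D_T$ for some $T\in\mathcal U$. This
  family is closed under sums. If a constant net $a$ is $\preccurlyeq$
  one of its members then $a$ belongs to $I_e$ and vanishes on a dense
  set, so $a=0$. By Lemma~\ref{lin}, the members of
  $\mathcal N_{\mathcal U}$ are null in some minimal
  convergence~$\eta_{\mathcal U}$ on~$X$.

  Suppose that $T\in\mathcal U$ and $\kappa\setminus T\in\mathcal V$.
  For finite $F\subseteq L$, choose $f_F\in[0,e]$ equal to $0$ on
  $F\cap D_T$ and to $1$ on $F\setminus D_T$. Then $f_F\to0$ in
  $\eta_{\mathcal U}$ and $f_F\to e$ in~$\eta_{\mathcal V}$. So
  distinct ultrafilters give distinct convergences, and there are
  $2^{2^\kappa}$ ultrafilters on~$\kappa$.
\end{proof}

\begin{example}\label{sharp}
  \emph{Both bounds are attained.} A convergence is determined by its
  set of null filters. Since $L_0[0,1]$ has cardinality~$\cont$, it
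  therefore has exactly $2^{2^{2^{\cont}}}$ minimal convergences.

  Let $X$ be the space of locally constant functions on the Cantor set,
  with $X^u$ represented so that the constant one function is~$\one$.
  For $x\in X_+$, the indicator function of $[x>\varepsilon]$ belongs
  to~$X$. By Theorem~\ref{repr}, a minimal convergence on $X$ is thus
  determined by its null filters on the countable set of indicator
  functions in~$X$. So $X$ has exactly $2^{2^{\cont}}$ minimal
  convergences. As $X^u$ has more, some of them have more than one
  minimal extension to~$X^u$.
\end{example}

Theorems~\ref{nontop} and~\ref{number} and Example~\ref{sharp} prove
Theorem~\ref{main}\eqref{main-num}.

\begin{thebibliography}{99}

\bibitem{AB} C.D.~Aliprantis and O.~Burkinshaw, \emph{Locally solid
  Riesz spaces with applications to economics}, 2nd ed., Amer. Math.
  Soc., Providence, 2003.

\bibitem{ABT} A.~Avil\'es, E.~Bilokopytov, and V.G.~Troitsky, Atomicity
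  of Boolean algebras and vector lattices in terms of order
  convergence, arXiv:2311.15049.

\bibitem{Bil} E.~Bilokopytov, Composition of locally solid
  convergences, arXiv:2407.17752.

\bibitem{BCTW} E.~Bilokopytov, J.~Conradie, V.G.~Troitsky, and
  J.H.~van~der~Walt, Locally solid convergence structures,
  arXiv:2404.15641.

\bibitem{Ceder} J.G.~Ceder, On maximally resolvable spaces,
  \emph{Fund. Math.} 55 (1964), 87--93.

\bibitem{Conradie} J.~Conradie, The coarsest Hausdorff Lebesgue
  topology, \emph{Quaest. Math.} 28 (2005), 287--304.

\bibitem{Folner} E.~F{\o}lner, Generalization of a theorem of
  Bogolio\`uboff to topological abelian groups, \emph{Math. Scand.} 2
  (1954), 5--18.

\bibitem{FZ} R.~Fri\v c and F.~Zanolin, Coarse convergence groups, in
  \emph{Convergence Structures 1984}, Akademie-Verlag, Berlin, 1985,
  107--114.

\bibitem{Lipecki} Z.~Lipecki, Compactness of order intervals in a
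  locally solid linear lattice, \emph{Colloq. Math.} (2022).

\bibitem{Sikorski} R.~Sikorski, \emph{Boolean algebras}, 3rd ed.,
  Springer, 1969.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge
  University Press, 2006.

\bibitem{Taylor} M.A.~Taylor, Unbounded topologies and uo-convergence
  in locally solid vector lattices, \emph{J. Math. Anal. Appl.} 472
  (2019), 981--1000.

\end{thebibliography}

\end{document}
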